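\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathsf{p}}\newcommand{\pq}{\mathsf{q}}
\newcommand{\pr}{\mathsf{r}}\newcommand{\ps}{\mathsf{s}}
\newcommand{\pt}{\mathsf{t}}\newcommand{\pu}{\mathsf{u}}
\newcommand{\G}{\mathsf{G}}\newcommand{\N}{\mathsf{N}}
\newcommand{\X}{\mathcal{X}}\newcommand{\D}{\mathcal{D}}
\newcommand{\SN}{\mathcal{S}^{\mathcal N}}
\newcommand{\SG}{\mathcal{S}^{\mathcal G}}
\newcommand{\DE}{\mathcal{DE}}\newcommand{\NE}{\mathcal{NE}}
\newcommand{\GE}{\mathcal{GE}}
\newcommand{\parts}{\mathsf{part}}\newcommand{\dep}{\mathsf{depth}}
\newcommand{\Tr}{\mathsf{Tr}}\newcommand{\Hi}{\mathsf{H}}
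\newcommand{\Lang}{\mathsf{L}}
\newcommand{\ev}{\mathsf{ev}}\newcommand{\nev}{\mathsf{nev}}
\newcommand{\nec}{\mathsf{nec}}\newcommand{\gec}{\mathsf{gec}}
\newcommand{\pj}{{\upharpoonright}}\newcommand{\tw}{{\Rsh}}
\newcommand{\dn}{{\downarrow}}\newcommand{\cf}{\mathrel{\#}}
\newcommand{\loc}{{::}}\newcommand{\cd}{{\cdot}}

\title{Event Structure Semantics for Multiparty Sessions:\\
a Correction and a Short Proof of the Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castellani, Dezani-Ciancaglini and Giannini state that the \emph{Flow Event
Structure} of a typed multiparty session and the \emph{Prime Event Structure} of
its global type have isomorphic domains of configurations. We show that this is
false as stated, and that it holds for all typed sessions once a greatest fixpoint
in the semantics is replaced by a least one. For the unchanged semantics we
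determine exactly when it holds. The proof is short and uses no transition system.
\end{abstract}

\section{Introduction}

A multiparty session is a network of sequential processes that follow a common
protocol, and a global type describes that protocol as a whole~\cite{HYC}.
Castellani, Dezani-Ciancaglini and Giannini~\cite{CDG} give a concurrent semantics
to both. A network $\N$ denotes a Flow Event Structure (FES) $\SN(\N)$, whose events
record the local pasts of two participants. A global type $\G$ denotes a Prime Event
Structure (PES) $\SG(\G)$, whose events record a global past. The main result
of~\cite{CDG}, Theorem~8.18, compares their domains of configurations:
\begin{equation}\label{claim}
\text{if }\vdash\N:\G\text{, then }\D(\SN(\N))\simeq\D(\SG(\G)).\tag{$*$}
\end{equation}
The argument given there relates each event structure to a transition system, by
means of four operators that move events across transitions. It then connects the
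two transition systems by Subject Reduction and Session Fidelity.

Our aim is a simpler proof. However, \emph{statement \eqref{claim} is false as it
stands}, so we cannot prove it verbatim: Section~\ref{sec:cex} gives a finite
counterexample. Typing allows a process to have input branches that the protocol
never uses. The events of $\SN(\N)$ are selected by a greatest fixpoint, called
\emph{narrowing}, under which events from such branches can justify one another in
a cycle. One of them may then enter a configuration that matches no execution.

Call a configuration \emph{complete} if it contains the local past of each of its
events. Lemma~5.23 of~\cite{CDG} asserts that all configurations are complete. We
prove the following for every typed network, recursive or not
(Theorem~\ref{thm:iso}).
\begin{enumerate}
\item If narrowing is taken to be a least fixpoint, and nothing else is changed,
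then \eqref{claim} holds.
\item With the original definitions, $\D(\SG(\G))$ is isomorphic to the poset of
complete configurations of $\SN(\N)$.
\item With the original definitions, the isomorphism in \eqref{claim} exists if and
only if all configurations are complete. This is the case when the processes of
$\N$ are the projections of $\G$.
\end{enumerate}

The proof describes both domains by the same data, namely the sequences of actions
that the participants have performed. We need just one substantial property of
global types: local histories that agree pairwise lie on a common path of the type.
Given this, each domain is computed by removing a maximal event from a
configuration. No result of~\cite{CDG} is assumed.

The paper has the following plan. Section~\ref{sec:calc} presents networks and
global types and proves the property just mentioned. Section~\ref{sec:es} recalls
event structures, and Sections~\ref{sec:net} and~\ref{sec:glob} recall the two
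semantics. Section~\ref{sec:equiv} proves the theorem, and Section~\ref{sec:cex}
contains the counterexample. Section~\ref{sec:rel} discusses related work.
Definitions and numbered references follow the arXiv version of~\cite{CDG} of
January 2022; we have not compared its text with that of the journal version.

\section{Multiparty Sessions and Global Types}\label{sec:calc}

Let $\pp,\pq,\pr,\dots$ range over participants and $\lambda$ over messages. An
\emph{action} $\pi$ \emph{towards} $\pq$ is an output $\pq!\lambda$ or an input
$\pq?\lambda$. A \emph{history} $\zeta$ is a finite sequence of actions. We write
$\epsilon$ for the empty sequence, $\sqsubseteq$ for the prefix order, and
$\zeta\cf\zeta'$ when neither history is a prefix of the other.

A \emph{communication} is a triple $\alpha=\pp\lambda\pq$ with $\pp\neq\pq$, and
$\parts(\alpha)=\{\pp,\pq\}$. Two communications are \emph{independent} if they
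have no participant in common. A \emph{trace} $\sigma$ is a finite sequence of
communications, and $\parts(\sigma)$ is the set of their participants. The history
$\sigma@\pr$ is obtained letter by letter: $\pp\lambda\pq$ contributes
$\pq!\lambda$ if $\pr=\pp$, contributes $\pp?\lambda$ if $\pr=\pq$, and contributes
nothing otherwise. Note that $\alpha@\pr=\beta@\pr\ne\epsilon$ implies
$\alpha=\beta$.

\begin{definition}[Processes, networks and global types]
Processes and global types are the regular, possibly infinite, trees generated by
\[
P::=\textstyle\bigoplus_{i\in I}\pq!\lambda_i;P_i\ \mid\
\sum_{i\in I}\pq?\lambda_i;P_i\ \mid\ \mathbf 0
\qquad\quad
\G::=\pp\to\pq:\boxplus_{i\in I}\lambda_i;\G_i\ \mid\ \mathsf{End}
\]
where $I$ is finite and non-empty, the $\lambda_i$ are distinct, and $\pp\ne\pq$.
A \emph{network} $\N$ assigns a process $P_\pp$ to each of finitely many
participants. For all other participants we set $P_\pp=\mathbf 0$.
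\end{definition}

Let $\Hi(P)$ be the set of histories, and $\Tr(\G)$ the set of traces, that label
finite paths from the root of $P$ and of $\G$ respectively. Both contain
$\epsilon$. The finite set of participants occurring in $\G$ is $\parts(\G)$.

\begin{definition}[Well-formed global types]
The \emph{projection} $\G\pj\pr$ is defined coinductively. It is $\mathbf 0$ if
$\pr\notin\parts(\G)$. Otherwise, for
$\G=\pp\to\pq:\boxplus_{i\in I}\lambda_i;\G_i$,
\[
\G\pj\pr=\begin{cases}
\bigoplus_{i\in I}\pq!\lambda_i;\G_i\pj\pr&\text{if }\pr=\pp,\\
\sum_{i\in I}\pp?\lambda_i;\G_i\pj\pr&\text{if }\pr=\pq,\\
\G_1\pj\pr&\text{if }\pr\notin\{\pp,\pq\},\ \pr\in\parts(\G_1)
\text{ and all }\G_i\pj\pr\text{ are equal}.
\end{cases}
\]
Let $\dep(\G,\pr)$ be the supremum, over the traces in $\Tr(\G)$, of the position
of the first communication involving $\pr$, taken as $0$ if there is none. The type
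$\G$ is \emph{well formed} if all its projections are defined and $\dep(\G',\pr)$
is finite for every subtree $\G'$ and every $\pr$.
\end{definition}

\begin{definition}[Typing]
Let $\le$ be the largest relation on processes such that $P\le Q$ implies one of
the following:
\begin{itemize}
\item $P=Q=\mathbf 0$;
\item $P=\bigoplus_{i\in I}\pq!\lambda_i;P_i$ and
$Q=\bigoplus_{i\in I}\pq!\lambda_i;Q_i$, with $P_i\le Q_i$ for $i\in I$;
\item $P=\sum_{i\in I\cup J}\pq?\lambda_i;P_i$ and
$Q=\sum_{i\in I}\pq?\lambda_i;Q_i$, with $P_i\le Q_i$ for $i\in I$.
\end{itemize}
We write $\vdash\N:\G$ if $\G$ is well formed, its participants all belong to $\N$,
and $P_\pp\le\G\pj\pp$ for every $\pp$.
\end{definition}

From now on global types are well formed. We record three facts. The first is
immediate from the definitions, and the others follow by induction on the length of
$\tau$ and of $\zeta$.
\begin{itemize}
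\item[(F1)] The branches $\G_i$ of $\G=\pp\to\pq:\boxplus_{i\in I}\lambda_i;\G_i$
are well formed. If $\pr\notin\{\pp,\pq\}$, then $\G_i\pj\pr=\G\pj\pr$. If moreover
$\pr\in\parts(\G)$, then $\dep(\G_i,\pr)<\dep(\G,\pr)$.
\item[(F2)] If $\tau\in\Tr(\G)$, then $\tau@\pp\in\Hi(\G\pj\pp)$ for every $\pp$.
\item[(F3)] If $P\le Q$ and $\zeta\in\Hi(Q)$, then $\zeta\in\Hi(P)$, and the
subprocesses of $P$ and $Q$ reached by $\zeta$ are again related by $\le$.
\end{itemize}

We now come to the key property of global types. Let $\zeta\tw\pq$ be the sequence
of the actions of $\zeta$ towards $\pq$, with the name $\pq$ erased. An overline
exchanges $!$ and $?$ in such a sequence. For every trace $\sigma$ and all
$\pp\neq\pq$ we have
\begin{equation}\label{dual}
(\sigma@\pp)\tw\pq=\overline{(\sigma@\pq)\tw\pp}.
\end{equation}

\begin{definition}[Compatibility]
A family of histories $(\zeta_\pp)_\pp$, indexed by participants, is
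\emph{compatible} if for all $\pp\ne\pq$ one of $\zeta_\pp\tw\pq$ and
$\overline{\zeta_\pq\tw\pp}$ is a prefix of the other.
\end{definition}

\begin{lemma}[Amalgamation]\label{lem:amal}
Let $(\zeta_\pp)_\pp$ be compatible, with $\zeta_\pp\in\Hi(\G\pj\pp)$ for all
$\pp$. Then there is $\tau\in\Tr(\G)$ such that $\zeta_\pp\sqsubseteq\tau@\pp$ for
all $\pp$.
\end{lemma}
\begin{proof}
If $\zeta_\pp\ne\epsilon$, then $\pp\in\parts(\G)$. So the sums
$\ell=\sum_\pp|\zeta_\pp|$ and $d=\sum_{\zeta_\pp\neq\epsilon}\dep(\G,\pp)$ are
finite, and we use lexicographic induction on $(\ell,d)$. If $\ell=0$, take
$\tau=\epsilon$.

Otherwise $\G=\pr\to\ps:\boxplus_{i\in I}\lambda_i;\G_i$. If $\zeta_\pr$ is
non-empty it starts with some $\ps!\lambda_i$, and if $\zeta_\ps$ is non-empty it
starts with some $\pr?\lambda_j$. If both are non-empty, compatibility gives $i=j$.
Choose $k\in I$ in agreement with these first actions, or arbitrarily if there are
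none, and delete them from $\zeta_\pr$ and $\zeta_\ps$. The new family is
compatible, and by (F1) it consists of histories of the projections of $\G_k$.
Either $\ell$ has decreased, or the family is unchanged and $d$ has decreased by
(F1). Induction yields $\tau'\in\Tr(\G_k)$, and we take
$\tau=\pr\lambda_k\ps\cdot\tau'$.
\end{proof}

\section{Event Structures}\label{sec:es}

We need two classes of event structures, taken from~\cite{NPW} and~\cite{BC}.

\begin{definition}[Event structures and configurations]\label{def:es}
\leavevmode
\begin{enumerate}
\item A \emph{PES} $(E,\le,\#)$ has a partial order $\le$ and an irreflexive
symmetric conflict relation $\#$ such that $e\cf e'\le e''$ implies $e\cf e''$. Its
\emph{configurations} are the finite, conflict-free, downward-closed subsets
of $E$.
\item An \emph{FES} $(E,\prec,\#)$ has an irreflexive flow relation $\prec$ and a
symmetric conflict relation $\#$. Its \emph{configurations} are the finite,
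conflict-free sets $\X\subseteq E$ that contain no $\prec$-cycle and satisfy
\begin{equation}\label{closure}
e'\prec e\in\X\text{ and }e'\notin\X\quad\Longrightarrow\quad
e'\cf e''\prec e\text{ for some }e''\in\X.
\end{equation}
\end{enumerate}
In both cases the \emph{domain} $\D(S)$ of a structure $S$ is its set of
configurations, ordered by inclusion.
\end{definition}

Every non-empty configuration $\X$ has a \emph{maximal} event, that is, one with no
$<$-successor or $\prec$-successor in $\X$. Removing it leaves a configuration,
since a maximal event can play neither the role of $e'$ nor that of $e''$ in
\eqref{closure}. Hence $|\X|$ is the greatest length of a chain of configurations
from $\emptyset$ to $\X$. It follows that isomorphisms of domains preserve the size
of configurations.

\section{Event Structure Semantics of Networks}\label{sec:net}

This section recalls the FES of a network and introduces its least fixpoint
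variant. A \emph{located event} $\pp\loc\eta$ is a participant together with a
non-empty history. It \emph{occurs} in a set of network events if it belongs to one
of them.

\begin{definition}[Network events]\label{def:nev}
An \emph{n-event} is a set $\nu=\{\pp\loc\eta,\pq\loc\eta'\}$ such that
$\pp\ne\pq$, the last action of $\eta$ is towards $\pq$, the last action of $\eta'$
is towards $\pp$, and $\eta\tw\pq=\overline{\eta'\tw\pp}$.

We write $\nu\prec\nu'$ if there are $\pp\loc\eta\in\nu$ and
$\pp\loc\eta'\in\nu'$ with $\eta$ a proper prefix of $\eta'$. We write
$\nu\cf\nu'$ if there are $\pp\loc\eta\in\nu$ and $\pq\loc\eta'\in\nu'$ such that
\begin{itemize}
\item[(a)] $\pp=\pq$ and $\eta\cf\eta'$, or
\item[(b)] $\pp\neq\pq$, and $\eta\tw\pq$ and $\overline{\eta'\tw\pp}$ are
different sequences of the same length.
\end{itemize}
\end{definition}

\begin{lemma}[Conflict]\label{lem:conf}
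\leavevmode
\begin{enumerate}
\item Two distinct n-events that share a located event are in conflict.
\item Let $(\zeta_\pp)_\pp$ be compatible. If every $\pp\loc\eta$ occurring in a
set of n-events satisfies $\eta\sqsubseteq\zeta_\pp$, then that set is
conflict-free.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the events be $\{\pp\loc\eta,\pq\loc\eta_1\}$ and
$\{\pp\loc\eta,\pq\loc\eta_2\}$, where the last action of $\eta$ is towards $\pq$.
The distinct histories $\eta_1,\eta_2$ have equally many actions towards $\pp$, and
both end with such an action. So neither is a prefix of the other.

(2) In each of the clauses (a) and (b), the two sequences being compared are
prefixes of a common sequence. So neither clause applies.
\end{proof}

\begin{definition}[Causal sets and completeness]
A \emph{causal set} of $\nu$ is a minimal set $E$ of n-events such that
$E\cup\{\nu\}$ is conflict-free, and $\pp\loc\eta'$ occurs in $E$ whenever
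$\pp\loc\eta\in\nu$ and $\eta'$ is a non-empty proper prefix of $\eta$. A
configuration is \emph{complete} if it includes a causal set of each of its events.
\end{definition}

Only finitely many located events are required, so any set with the two stated
properties includes a causal set. By minimality, every member $\nu'$ of a causal
set of $\nu$ satisfies $\nu'\prec\nu$.

\begin{definition}[Event structures of a network]\label{def:fes}
Let $\DE(\N)$ be the set of n-events $\nu$ such that $\eta\in\Hi(P_\pp)$ for both
$\pp\loc\eta\in\nu$. Consider the monotone function
\[
f_\N(X)=\{\nu\in\DE(\N)\mid X\text{ includes a causal set of }\nu\}.
\]
Let $\NE(\N)$ be its greatest fixpoint and $\NE_\mu(\N)$ its least fixpoint.
Restricting $\prec$ and $\#$ to these sets gives the FESs $\SN(\N)$ and
$\SN_\mu(\N)$ respectively.
\end{definition}

The structure $\SN(\N)$ is that of~\cite{CDG}. There, causal sets of $\nu$ in $X$
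are defined only for $\nu\in X$, which amounts to using $X\cap f_\N(X)$ in place of
$f_\N(X)$ and makes the least fixpoint empty. The two functions have the same
post-fixed points, and hence the same greatest fixpoint.

\section{Event Structure Semantics of Global Types}\label{sec:glob}

The events of a global type are classes of traces. Let $\sim$ be the least
equivalence such that $\sigma\alpha\beta\theta\sim\sigma\beta\alpha\theta$ for
independent $\alpha,\beta$, and let $[\sigma]$ be the class of $\sigma$. Equivalent
traces have the same projections, so we may write $[\sigma]@\pp$ for $\sigma@\pp$.

\begin{definition}[Event structure of a global type]
The \emph{causal past} $\dn\sigma$ of a non-empty trace is given by
$\dn\alpha=\alpha$ and, for $\sigma\neq\epsilon$,
\[
\dn(\beta\sigma)=\begin{cases}
\beta\cdot\dn\sigma&\text{if }\parts(\beta)\cap\parts(\dn\sigma)\neq\emptyset,\\
\dn\sigma&\text{otherwise.}\end{cases}
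\]
Put $\ev(\sigma)=[\dn\sigma]$. The PES $\SG(\G)$ has the set of events
$\GE(\G)=\{\ev(\tau)\mid\epsilon\ne\tau\in\Tr(\G)\}$. Causality $\gamma\le\gamma'$
holds if $\gamma=[\rho]$ and $\gamma'=[\rho\theta]$ for some $\rho,\theta$.
Conflict $\gamma\cf\gamma'$ holds if $\gamma@\pp\cf\gamma'@\pp$ for some $\pp$.
\end{definition}

This is the definition of~\cite{CDG}, with its retrieval operator unfolded. An
induction on $\sigma$ shows that, if $\sigma$ ends with $\alpha$, then so does
$\dn\sigma$, and
\begin{equation}\label{past}
\dn\dn\sigma=\dn\sigma,\qquad
\sigma\sim(\dn\sigma)\cdot\theta\ \text{ for some $\theta$ with }
\parts(\theta)\cap\parts(\alpha)=\emptyset.
\end{equation}
Indeed, a deleted communication commutes with all the later ones that are kept, and
$\alpha$ is among these.

\section{Equivalence of the two Semantics}\label{sec:equiv}

We compare both domains with the set of traces
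\[
\Lang(\G)=\{\sigma\mid\sigma@\pp\in\Hi(\G\pj\pp)\text{ for all }\pp\},
\]
which includes $\Tr(\G)$ by (F2). We use the preorder on traces
\[
\sigma\lesssim\tau\quad\text{iff}\quad
\sigma@\pp\sqsubseteq\tau@\pp\text{ for all }\pp.
\]
Section~\ref{sec:order} associates two sets of events with each trace, and shows
that inclusion between either kind of set is $\lesssim$.
Sections~\ref{sec:cn} and~\ref{sec:cg} identify these sets with configurations.

\subsection{Traces and their Events}\label{sec:order}

\begin{definition}[Events of a trace]
For $\sigma$ ending with $\alpha$, let
$\nev(\sigma)=\{\pp\loc\sigma@\pp\mid\pp\in\parts(\alpha)\}$, which is an n-event
by \eqref{dual}. For any trace $\sigma$, let
\[
\nec(\sigma)=\{\nev(\rho)\mid\epsilon\neq\rho\sqsubseteq\sigma\},\qquad
\gec(\sigma)=\{\ev(\rho)\mid\epsilon\neq\rho\sqsubseteq\sigma\}.
\]
\end{definition}

Each of these sets determines the projections of $\sigma$:
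\begin{itemize}
\item[(N)] $\pp\loc\eta$ occurs in $\nec(\sigma)$ if and only if $\eta$ is a
non-empty prefix of $\sigma@\pp$.
\item[(G)] $\gamma@\pp\sqsubseteq\sigma@\pp$ for all $\gamma\in\gec(\sigma)$. If
$\sigma@\pp\ne\epsilon$, equality holds for some $\gamma\in\gec(\sigma)$.
\end{itemize}
Property (N) is clear. Property (G) follows from \eqref{past}; for the equality,
cut $\sigma$ after the last communication involving $\pp$.

\begin{lemma}[Order]\label{lem:order}
For all traces $\sigma,\tau$ the following are equivalent:
\[
\textup{(i) }\sigma\lesssim\tau;\quad
\textup{(ii) }\sigma\theta\sim\tau\text{ for some }\theta;\quad
\textup{(iii) }\nec(\sigma)\subseteq\nec(\tau);\quad
\textup{(iv) }\gec(\sigma)\subseteq\gec(\tau).
\]
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). We use induction on $\sigma$, the empty case being trivial.
Let $\sigma=\alpha\sigma'$. Let $\beta$ be the first communication of $\tau$ that
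shares a participant, say $\pp$, with $\alpha$. Then $\beta@\pp$ is the first
action of $\tau@\pp$, so $\beta@\pp=\alpha@\pp$ and $\beta=\alpha$. By the choice
of $\beta$ it commutes to the front, so $\tau\sim\alpha\tau'$ for some $\tau'$. Now
$\sigma'\lesssim\tau'$ and induction applies.

(ii)$\Rightarrow$(iii),(iv). It suffices to show that $\nec$ and $\gec$ are
unchanged by a swap of adjacent independent communications $\alpha,\beta$. This
follows from the identities
\[
g(\rho\alpha\beta)=g(\rho\beta),\qquad g(\rho\beta\alpha)=g(\rho\alpha),\qquad
g(\rho\alpha\beta\theta)=g(\rho\beta\alpha\theta)\quad(\theta\neq\epsilon)
\]
for $g\in\{\nev,\ev\}$. For $\nev$ they are clear. For $\ev$, note that
$\dn(\alpha\beta)=\beta$ and $\dn(\beta\alpha)=\alpha$. Also
$\dn(\alpha\beta\theta)\sim\dn(\beta\alpha\theta)$, because each of $\alpha,\beta$
is kept exactly when it shares a participant with $\dn\theta$. Finally, which
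communications of $\rho$ are kept depends only on the participants of what is kept
after $\rho$.

(iii)$\Rightarrow$(i) holds by (N), and (iv)$\Rightarrow$(i) holds by (G).
\end{proof}

Since $\sigma\alpha\lesssim\sigma$ never holds, both $\nec(\sigma)$ and
$\gec(\sigma)$ have exactly $|\sigma|$ elements. Moreover,
\begin{equation}\label{member}
\text{if }\rho=\dn\rho,\text{ then }\quad
[\rho]\in\gec(\sigma)\iff\rho\lesssim\sigma.
\end{equation}
The forward implication is (G). The converse holds because
$[\rho]\in\gec(\rho)\subseteq\gec(\sigma)$. By \eqref{past}, every event of
$\GE(\G)$ has a representative $\rho$ with $\rho=\dn\rho$.

\subsection{Configurations of Networks}\label{sec:cn}

Throughout this subsection $\vdash\N:\G$. We say that an n-event $\nu$
\emph{conforms} if $\eta\in\Hi(\G\pj\pp)$ for both $\pp\loc\eta\in\nu$. We first
show that the least fixpoint never reaches the additional input branches allowed by
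typing.

\begin{lemma}[Conformance]\label{lem:conform}
Every event of $\NE_\mu(\N)$ conforms.
\end{lemma}
\begin{proof}
It is enough to show that an event
$\nu=\{\pp\loc\zeta\cd\pq!\lambda,\ \pq\loc\zeta'\cd\pp?\lambda\}$ of $\DE(\N)$
conforms if it has a causal set of conforming events. In that case
$\zeta\in\Hi(\G\pj\pp)$ and $\zeta'\in\Hi(\G\pj\pq)$. By (F3),
$\zeta\cd\pq!\lambda\in\Hi(\G\pj\pp)$, and the subprocess of $\G\pj\pq$ reached by
$\zeta'$ is an input choice from $\pp$.

The family with $\zeta\cd\pq!\lambda$ at $\pp$, with $\zeta'$ at $\pq$ and with
$\epsilon$ elsewhere is compatible. Let $\tau$ be given by Lemma~\ref{lem:amal}. By
\eqref{dual}, $(\tau@\pq)\tw\pp$ begins with $(\zeta'\tw\pp)\cdot{?\lambda}$, so
$\tau@\pq$ properly extends $\zeta'$. By (F2) its next action is an input from
$\pp$, and so it must be $\pp?\lambda$. Hence
$\zeta'\cd\pp?\lambda\in\Hi(\G\pj\pq)$.
\end{proof}

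\begin{proposition}\label{prop:net}
Let $S$ be either $\SN(\N)$ or $\SN_\mu(\N)$.
\begin{enumerate}
\item If $\sigma\in\Lang(\G)$, then $\nec(\sigma)$ is a complete configuration
of $S$.
\item All events of a complete configuration of $S$ conform.
\item If all events of a configuration $\X$ of $S$ conform, then
$\X=\nec(\sigma)$ for some $\sigma\in\Lang(\G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\nu_i$ be the n-event of the prefix of $\sigma$ of length $i$. These
events lie in $\DE(\N)$ by (F3). They form a conflict-free set by \eqref{dual} and
Lemma~\ref{lem:conf}(2). For each $\pp$, the non-empty prefixes of $\sigma@\pp$
occur along $\nu_1,\nu_2,\dots$ in order of length. Hence $\nu_i\prec\nu_j$ implies
$i<j$, and $\{\nu_1,\dots,\nu_{j-1}\}$ includes a causal set of $\nu_j$. By
induction on $j$ we get $\nu_j\in\NE_\mu(\N)\subseteq\NE(\N)$.

It remains to check \eqref{closure}. If $\nu\prec\nu_j$, then by (N) the event
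$\nu$ shares a located event with some $\nu_i\prec\nu_j$. So $\nu=\nu_i$, or
$\nu\cf\nu_i$ by Lemma~\ref{lem:conf}(1).

(2) A configuration is finite and has no $\prec$-cycle. By induction along $\prec$,
a complete one is included in $\NE_\mu(\N)$. Now apply Lemma~\ref{lem:conform}.

(3) We use induction on $|\X|$, starting from $\emptyset=\nec(\epsilon)$. Let $\nu$
be maximal in $\X$, so that $\X\setminus\{\nu\}=\nec(\sigma)$ with
$\sigma\in\Lang(\G)$. Let $\pp\loc\eta\in\nu$. Since $\X$ is conflict-free, (N)
excludes $\eta\cf\sigma@\pp$, and (N) together with Lemma~\ref{lem:conf}(1)
excludes $\eta\sqsubseteq\sigma@\pp$. Hence $\eta=(\sigma@\pp)\cd\pi\cd\zeta$ for
some $\pi$ and $\zeta$.

Suppose $\zeta\ne\epsilon$. In the family $(\sigma@\pr)_\pr$, replace $\sigma@\pp$
by $(\sigma@\pp)\cd\pi$, which lies in $\Hi(\G\pj\pp)$ because $\nu$ conforms. The
result is compatible by \eqref{dual}, since only one history has grown.
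Lemma~\ref{lem:amal} gives $\tau\in\Tr(\G)$ with $\sigma\lesssim\tau$ and
$(\sigma@\pp)\cd\pi\sqsubseteq\tau@\pp$. The set $\nec(\tau)$ is a configuration of
$S$ by (1), and it includes $\nec(\sigma)$ by Lemma~\ref{lem:order}. By (N) it has
an event $\nu'$ containing $\pp\loc(\sigma@\pp)\cd\pi$. Then $\nu'\prec\nu$ and
$\nu'\notin\X$. By \eqref{closure}, $\nu'$ is in conflict with an event of
$\X\setminus\{\nu\}\subseteq\nec(\tau)$. This is impossible, as $\nec(\tau)$ is
conflict-free.

Thus both located events of $\nu$ extend the corresponding projection of $\sigma$
by a single action. By Definition~\ref{def:nev}, these two actions are the
projections of one communication $\alpha$. So $\nu=\nev(\sigma\alpha)$ and
$\X=\nec(\sigma\alpha)$. Finally $\sigma\alpha\in\Lang(\G)$, because $\nu$
conforms.
\end{proof}

\subsection{Configurations of Global Types}\label{sec:cg}

The corresponding description for global types needs no side condition.

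\begin{proposition}\label{prop:glob}
The configurations of $\SG(\G)$ are the sets $\gec(\sigma)$ with
$\sigma\in\Lang(\G)$.
\end{proposition}
\begin{proof}
Let $\sigma\in\Lang(\G)$. By \eqref{dual} and Lemma~\ref{lem:amal},
$\sigma\lesssim\tau$ for some $\tau\in\Tr(\G)$. Hence
$\gec(\sigma)\subseteq\gec(\tau)\subseteq\GE(\G)$. The set $\gec(\sigma)$ is
conflict-free by (G) and downward-closed by \eqref{member}.

For the converse we use induction on the size of a configuration $\X$, starting
from $\emptyset=\gec(\epsilon)$. Let $\gamma$ be maximal in $\X$, so that
$\X\setminus\{\gamma\}=\gec(\sigma)$ with $\sigma\in\Lang(\G)$. Write
$\gamma=[\rho\alpha]$, where $\rho\alpha=\dn\tau$ and $\tau\in\Tr(\G)$. By
\eqref{past}, $\rho\alpha\lesssim\tau$, so $\gec(\rho)\subseteq\GE(\G)$. The events
of $\gec(\rho)$ are strictly below $\gamma$, by (G) and Lemma~\ref{lem:order}(ii).
Therefore $\gec(\rho)\subseteq\gec(\sigma)$, and $\sigma\sim\rho\theta$ for some
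$\theta$.

Suppose that some communication of $\theta$ shares a participant with $\alpha$. Let
$\beta$ be the first one, and let $\pp$ be a shared participant. Then $\sigma@\pp$
begins with $(\rho\beta)@\pp$. By (G), $\sigma@\pp$ is the projection of an event
of $\X$, so it is not in conflict with $\gamma@\pp=(\rho\alpha)@\pp$. Hence
$\beta=\alpha$. Since $\beta$ commutes to the front of $\theta$, we get
$\rho\alpha\lesssim\sigma$. By \eqref{member} this gives $\gamma\in\gec(\sigma)$, a
contradiction.

So $\alpha$ is independent of all of $\theta$, and
$\sigma\alpha\sim\rho\alpha\theta$. By \eqref{member}, $\gamma$ is the one event of
$\gec(\sigma\alpha)$ outside $\gec(\sigma)$, that is, $\X=\gec(\sigma\alpha)$. The
history $(\sigma\alpha)@\pp$ equals $(\rho\alpha)@\pp\sqsubseteq\tau@\pp$ if
$\pp\in\parts(\alpha)$, and equals $\sigma@\pp$ otherwise. Hence
$\sigma\alpha\in\Lang(\G)$.
\end{proof}

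We can now put the two descriptions together.

\begin{theorem}[Isomorphism]\label{thm:iso}
Let $\vdash\N:\G$.
\begin{enumerate}
\item $\D(\SN_\mu(\N))\simeq\D(\SG(\G))$.
\item The complete configurations of $\SN(\N)$, ordered by inclusion, form a poset
isomorphic to $\D(\SG(\G))$.
\item $\D(\SN(\N))\simeq\D(\SG(\G))$ if and only if every configuration of
$\SN(\N)$ is complete. This holds in particular if $P_\pp=\G\pj\pp$ for all $\pp$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:order} and Proposition~\ref{prop:glob}, the assignment
$\nec(\sigma)\mapsto\gec(\sigma)$ is a well-defined order isomorphism from
$\{\nec(\sigma)\mid\sigma\in\Lang(\G)\}$ onto $\D(\SG(\G))$. By
Proposition~\ref{prop:net}, the former set consists of the complete configurations
of $\SN(\N)$. By the same proposition and Lemma~\ref{lem:conform}, it also consists
of all the configurations of $\SN_\mu(\N)$. This proves (1), (2) and the ``if''
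part of (3). If $P_\pp=\G\pj\pp$ for all $\pp$, then every event of $\DE(\N)$
conforms, so every configuration is complete by Proposition~\ref{prop:net}(3)
and~(1).

For ``only if'', fix $n$. The set $\Lang(\G)$ has finitely many traces of length
$n$, so $\SG(\G)$ has a finite number $c_n$ of configurations of size $n$. By the
above, $\SN(\N)$ has $c_n$ complete configurations of size $n$. If the two domains
are isomorphic, then $\SN(\N)$ has only $c_n$ configurations of size $n$ in total
(Section~\ref{sec:es}). So all of them are complete.
\end{proof}

\section{A Typed Network with an Incomplete Configuration}\label{sec:cex}

We now show that the condition in Theorem~\ref{thm:iso}(3) can fail. The example
has six participants, arranged in a ring $\pp,\pr,\ps,\pq,\pt,\pu$, and four
messages $1,2,a,x$. We write choices in infix form and omit trailing $\mathbf 0$
and $\mathsf{End}$. Let
\[
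\G=\pp\to\pq:(1;B;A\ \boxplus\ 2;A;B),
\]
where $A$ and $B$ abbreviate the sequences
\[
A=\pp\xrightarrow{a}\pr;\ \pr\xrightarrow{a}\ps;\ \pr\xrightarrow{a}\ps;\
\ps\xrightarrow{a}\pq,
\qquad
B=\pq\xrightarrow{a}\pt;\ \pt\xrightarrow{a}\pu;\ \pu\xrightarrow{a}\pp.
\]
Each of $\pr,\ps,\pt,\pu$ occurs in only one of $A$ and $B$, and so behaves alike
in both branches. Since $\G$ is also finite, it is well formed. Let $\N$ be the
network
\[
\begin{array}{ll}
P_\pp=\pq!1;(\pu?a;\pr!a+\underline{\pu?x;\pr!x})\ \oplus\ \pq!2;\pr!a;\pu?a\quad
&P_\pr=\pp?a;\ps!a;\ps!a+\underline{\pp?x;\ps!a;\ps!x}\\[3pt]
P_\pq=\pp?1;\pt!a;\ps?a\ +\ \pp?2;(\ps?a;\pt!a+\underline{\ps?x;\pt!x})
&P_\ps=\pr?a;(\pr?a;\pq!a+\underline{\pr?x;\pq!x})\\[3pt]
P_\pt=\pq?a;\pu!a+\underline{\pq?x;\pu!x}
&P_\pu=\pt?a;\pp!a+\underline{\pt?x;\pp!x}
\end{array}
\]
Deleting the underlined input branches leaves the projections of $\G$. Hence
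$\vdash\N:\G$.

\begin{proposition}\label{prop:cex}
For this network and this type, $\D(\SN(\N))\not\simeq\D(\SG(\G))$.
\end{proposition}
\begin{proof}
We first find a cycle of events that survives narrowing. The following events
belong to $\DE(\N)$. Beside each we list events in which all the non-empty proper
prefixes of its two histories occur, at the appropriate participants.
\[
\begin{array}{l@{\qquad}l}
\kappa_i=\{\pp\loc\pq!i,\ \pq\loc\pp?i\}\quad(i=1,2)&\text{none needed}\\
\nu_1=\{\pp\loc\pq!1\cd\pu?x\cd\pr!x,\ \pr\loc\pp?x\}&\kappa_1,\nu_7\\
\nu_2=\{\pr\loc\pp?x\cd\ps!a,\ \ps\loc\pr?a\}&\nu_1\\
\nu_3=\{\pr\loc\pp?x\cd\ps!a\cd\ps!x,\ \ps\loc\pr?a\cd\pr?x\}&\nu_1,\nu_2\\
\nu_4=\{\ps\loc\pr?a\cd\pr?x\cd\pq!x,\ \pq\loc\pp?2\cd\ps?x\}&\kappa_2,\nu_2,\nu_3\\
\nu_5=\{\pq\loc\pp?2\cd\ps?x\cd\pt!x,\ \pt\loc\pq?x\}&\kappa_2,\nu_4\\
\nu_6=\{\pt\loc\pq?x\cd\pu!x,\ \pu\loc\pt?x\}&\nu_5\\
\nu_7=\{\pu\loc\pt?x\cd\pp!x,\ \pp\loc\pq!1\cd\pu?x\}&\kappa_1,\nu_6
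\end{array}
\]
Let $\sigma=\pp2\pq\cdot\pp a\pr\cdot\pr a\ps\in\Tr(\G)$, and put
\[
J_1=\{\kappa_1,\nu_6,\nu_7,\nu_1,\nu_2,\nu_3\},\quad
J_2=\{\kappa_2,\nu_2,\nu_3,\nu_4,\nu_5,\nu_6\},\quad
\X=\nec(\sigma)\cup\{\nu_4\}.
\]
These three sets are conflict-free, by Lemma~\ref{lem:conf}(2) applied to the
compatible families in the columns below.
\[
\begin{array}{c|lll}
&J_1&J_2&\X\\\hline
\pp&\pq!1\cd\pu?x\cd\pr!x&\pq!2&\pq!2\cd\pr!a\\
\pr&\pp?x\cd\ps!a\cd\ps!x&\pp?x\cd\ps!a\cd\ps!x&\pp?a\cd\ps!a\\
\ps&\pr?a\cd\pr?x&\pr?a\cd\pr?x\cd\pq!x&\pr?a\cd\pr?x\cd\pq!x\\
\pq&\pp?1&\pp?2\cd\ps?x\cd\pt!x&\pp?2\cd\ps?x\\
\pt&\pq?x\cd\pu!x&\pq?x\cd\pu!x&\epsilon\\
\pu&\pt?x\cd\pp!x&\pt?x&\epsilon
\end{array}
\]
Each of $\nu_7,\nu_1,\nu_2,\nu_3$ lies in $J_1$ together with its list, and each of
$\nu_4,\nu_5,\nu_6$ lies in $J_2$ together with its list. So $J=J_1\cup J_2$
satisfies $J\subseteq f_\N(J)$. Hence $J\subseteq\NE(\N)$, and in particular
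$\nu_4\in\NE(\N)$.

Next we show that $\X$ is a configuration of $\SN(\N)$. The set $\nec(\sigma)$ is
one by Proposition~\ref{prop:net}(1). It contains $\kappa_2$ and
$\nu^*=\{\pr\loc\pp?a\cd\ps!a,\ \ps\loc\pr?a\}$, and both flow into $\nu_4$. The
event $\nu_4$ flows into no event of $\nec(\sigma)$, so $\X$ has no cycle. It
remains to check \eqref{closure} for $\nu\prec\nu_4$ with $\nu\notin\X$. There are
two cases.
\begin{itemize}
\item $\nu$ contains $\pq\loc\pp?2$ or $\ps\loc\pr?a$. Then $\nu\cf\kappa_2$ or
$\nu\cf\nu^*$, by Lemma~\ref{lem:conf}(1).
\item $\nu$ contains $\ps\loc\pr?a\cd\pr?x$. The only matching history of $P_\pr$
is $\pp?x\cd\ps!a\cd\ps!x$, so $\nu=\nu_3$. Then $\nu\cf\nu^*$, by clause~(a) at
$\pr$.
\end{itemize}
So $\X$ is a configuration. It is not complete, since $\ps\loc\pr?a\cd\pr?x$ does
not occur in it, and Theorem~\ref{thm:iso}(3) applies.
\end{proof}

The failure can also be seen by counting. Consecutive communications of $\G$ always
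share a participant, so $\SG(\G)$ consists of two conflicting chains and has
exactly two configurations of size four. The FES has at least three: those of the
two paths of $\G$ of length four, and $\X$.

The configuration $\X$ contradicts Lemma~5.23 of~\cite{CDG}. It also contradicts
Theorem~8.8 there, which would turn $\X$ into an execution, although $\ps$ cannot
send $x$ after $\sigma$. The proof of that theorem relies on Lemma~8.6(2), according
to which an event survives a transition whenever its residual is defined. Here the
communication $\pp2\pq$ leaves $\nu_2$ unchanged. Yet in the resulting network no
event contains $\pr\loc\pp?x$, so narrowing discards $\nu_2$.

\section{Related Work and Conclusions}\label{sec:rel}

The closest work is~\cite{CDG}, which extends the earlier paper~\cite{CDG19}. The
calculus, the two semantics and the statement of the problem come from there. So
does the correspondence $\nec(\sigma)\leftrightarrow\gec(\sigma)$, which
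in~\cite{CDG} relates sequences of events rather than sets.
Lemma~\ref{lem:conf}(1) is their Proposition~5.20, with the same argument, and
induction on depth is their technique. Their Example~5.19 shows that cyclic events
survive narrowing in an untypable network. Our counterexample hides such a cycle in
the unused branches of a typed one. We know of no other proof of \eqref{claim}, and
of no earlier correction.

Our treatment of traces is classical. The classes $[\sigma]$ are Mazurkiewicz
traces~\cite{Maz}. The equivalence of (i) and (ii) in Lemma~\ref{lem:order} is a
form of the projection lemma of trace theory~\cite{CP,DR}, and describing behaviour
by a tuple of local histories goes back to Shields~\cite{Shi}.
Proposition~\ref{prop:glob} adapts the known representation of trace languages by
prime event structures~\cite{RT,WN}. Lemma~\ref{lem:amal} is related to the usual
correspondence between a global type and its projections~\cite{HYC,DY}, but it
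applies to histories that need not come from one execution. This is why it can
replace Subject Reduction and Session Fidelity, and also exclude both the unused
inputs (Lemma~\ref{lem:conform}) and the events that come too early
(Proposition~\ref{prop:net}(3)).

Castellani and Giannini~\cite{CG} use \eqref{claim} to show that two global types
of the same network have isomorphic PESs. Their argument goes through with
Theorem~\ref{thm:iso}(2) in place of \eqref{claim}, since the complete
configurations depend on the network alone.

Lemma~\ref{lem:amal} uses the requirement that a participant not involved in a
choice has the same projection in all its branches. We therefore make no claim
about projections with a merge operator, nor about the asynchronous semantics
of~\cite{CDG24}. It would be worth examining whether the present method extends to
them.

\begin{thebibliography}{99}\small
\bibitem{BC} G.~Boudol and I.~Castellani. Flow models of distributed computations:
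three equivalent semantics for CCS. \emph{Information and Computation}
114(2):247--314, 1994.
\bibitem{CDG19} I.~Castellani, M.~Dezani-Ciancaglini and P.~Giannini. Event
structure semantics for multiparty sessions. In \emph{Models, Languages, and Tools
for Concurrent and Distributed Programming}, LNCS 11665, Springer, 2019.
\bibitem{CDG} I.~Castellani, M.~Dezani-Ciancaglini and P.~Giannini. Event structure
semantics for multiparty sessions. arXiv:2201.00221, January 2022. Journal version:
\emph{J. Logical and Algebraic Methods in Programming} 131:100844, 2023.
\bibitem{CDG24} I.~Castellani, M.~Dezani-Ciancaglini and P.~Giannini. Global types
and event structure semantics for asynchronous multiparty sessions.
\emph{Fundamenta Informaticae} 192(1):1--75, 2024.
\bibitem{CG} I.~Castellani and P.~Giannini. Towards a semantic characterisation of
global type well-formedness. arXiv:2404.00446, 2024.
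\bibitem{CP} R.~Cori and D.~Perrin. Automates et commutations partielles.
\emph{RAIRO Informatique Th\'eorique} 19(1):21--32, 1985.
\bibitem{DY} P.-M.~Deni\'elou and N.~Yoshida. Multiparty compatibility in
communicating automata: characterisation and synthesis of global session types. In
\emph{ICALP}, LNCS 7966, Springer, 2013.
\bibitem{DR} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World
Scientific, 1995.
\bibitem{HYC} K.~Honda, N.~Yoshida and M.~Carbone. Multiparty asynchronous session
types. \emph{Journal of the ACM} 63(1):9, 2016.
\bibitem{Maz} A.~Mazurkiewicz. Concurrent program schemes and their
interpretations. Report DAIMI PB-78, Aarhus University, 1977.
\bibitem{NPW} M.~Nielsen, G.~Plotkin and G.~Winskel. Petri nets, event structures
and domains, Part~I. \emph{Theoretical Computer Science} 13(1):85--108, 1981.
\bibitem{RT} B.~Rozoy and P.~S.~Thiagarajan. Event structures and trace monoids.
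\emph{Theoretical Computer Science} 91(2):285--313, 1991.
\bibitem{Shi} M.~W.~Shields. Concurrent machines. \emph{The Computer Journal}
28(5):449--465, 1985.
\bibitem{WN} G.~Winskel and M.~Nielsen. Models for concurrency. In \emph{Handbook
of Logic in Computer Science}, vol.~4, Oxford University Press, 1995.
\end{thebibliography}

\end{document}
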